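# Exact Bahadur remainders for quantile estimation under density ratio model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the density ratio model, a quantile of one population can be estimated by empirical likelihood (EL) from the samples of all the populations. For a fixed number of samples of proportional sizes, Chen and Liu (2013) bounded the remainder in the Bahadur representation of this estimator by $O_p(n^{-3/4}(\log n)^{1/2})$. We find the exact order and the limiting distribution of the remainder. We also allow the sample sizes to be of different orders and the number of samples to diverge. If the target population supplies $n_r$ of the $n$ observations, the order is $n^{-1/2}n_r^{-1/4}+n_r^{-1}$, and the limit changes from a normal mixture to a Gaussian quadratic form at $n\asymp n_r^{3/2}$. The supremum of the remainder over an interval of quantile levels is determined with its exact constant. Finally, the EL quantile attains the parametric efficiency bound if and only if $n_r/n\to0$, whether or not any single sample is dominant.

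*AMS subject classifications:* Primary 62G20; secondary 62G30.

*Key words:* Asymptotic efficiency, Bahadur–Kiefer representation, empirical likelihood, many samples.

## 1. Introduction

Programs that monitor the strength of lumber or the distribution of income draw new samples year after year and region by region. The indices they report are often quantiles. Most of the samples are of moderate size, the sizes can differ greatly, and the number of samples keeps growing. A theory of pooled quantile estimation should allow for these features.

For one sample of size $n$, the theory is very precise. Bahadur (1966) showed that a sample quantile is a linear function of the empirical distribution up to a small remainder. Kiefer (1967) proved that $n^{3/4}$ times this remainder has a nondegenerate limiting distribution. Kiefer (1970) found the limiting distribution of its supremum over the quantile levels, which has order $n^{-3/4}(\log n)^{1/2}$. Hall (1991) obtained exact rates for the weighted quantiles that arise in importance resampling.

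Several populations $G_0,\dots,G_m$ can be linked by the density ratio model (DRM) of Anderson (1979),
$$dG_k(x)=\exp\{\theta_k^\tau q(x)\}\,dG_0(x).\tag{1.1}$$
Here $q$ is a known function with values in $\mathbb R^d$ and first component one, $\theta_0=0$, and $G_0$ is unspecified. Qin and Zhang (1997) developed empirical likelihood (EL) for this model, and Zhang (2000) applied it to quantiles. Let $\xi$ be the $\alpha$-quantile of $G_r$, let $g_r$ be the density, and let $\hat\xi$ and $\hat G_r$ be the EL estimators. Define the remainder $R_n$ by
$$\hat\xi=\xi+\{\alpha-\hat G_r(\xi)\}/g_r(\xi)+R_n.\tag{1.2}$$
The main theorem of Chen and Liu (2013) states that $R_n=O_p(n^{-3/4}(\log n)^{1/2})$ when $m$ is fixed and every sample size $n_k$ is proportional to the total $n$.

In the same asymptotic setting, later work has treated small area quantiles [Chen and Liu (2017)], likelihood ratio tests [Zhang, Zhu and Chen (2021)], Bahadur representations with auxiliary estimating equations [Yuan, Li and Wu (2022)], and weak convergence and bootstrap of the quantile process [Zhuang, Yang and Chen (2025)]. Zhang and Chen (2023) kept $m$ fixed but let one sample be much larger than the rest. They showed that the EL quantiles of the other populations are then parametrically efficient. To our knowledge, this literature gives only upper bounds for $R_n$, with a power no better than $n_r^{-3/4}$, and none for diverging $m$.

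We show that
$$R_n=O_p(n^{-1/2}n_r^{-1/4}+n_r^{-1}),$$
and we prove that this order is exact by finding the limiting distribution. One theorem covers proportional sizes, arbitrarily unbalanced sizes, and a number of samples that may grow faster than any power of their sizes. In the setting of Chen and Liu it removes the logarithm. When $n_r/n\to0$, the remainder is of smaller order than Kiefer's $n_r^{-3/4}$. Pooling thus improves the rate of the linear approximation as well as the variance. We also prove the exact uniform version and determine when the EL quantile is parametrically efficient.

Section 2 sets out the EL estimators and their first-order theory for general designs. Section 3 contains the results on the remainder, and Section 4 compares efficiencies. All proofs are collected in the Appendix.

## 2. Empirical likelihood under DRM with many samples

List the pooled observations as $x_1,\dots,x_n$. They are independent, and $x_i$ has distribution $G_{k_i}$, where the nonrandom label $k_i$ equals $k$ for $n_k$ values of $i$. Put $\rho_k=n_k/n$ and
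$$h(x;\theta)=\sum_{k=0}^m\rho_ke^{\theta_k^\tau q(x)},\qquad h_k(x;\theta)=\rho_ke^{\theta_k^\tau q(x)}/h(x;\theta).$$
As in Chen and Liu (2013), the maximum EL estimator (MELE) $\hat\theta$ maximizes the concave dual likelihood
$$\ell_n(\theta)=\sum_i\{\theta_{k_i}^\tau q(x_i)-\log h(x_i;\theta)\}.$$
The fitted distribution and the EL quantile are
$$\hat G_r(x)=n_r^{-1}\sum_ih_r(x_i;\hat\theta)\mathbf 1(x_i\le x),\qquad \hat\xi_\alpha=\inf\{x:\hat G_r(x)\ge\alpha\}.$$
We omit the argument $\theta$ at the true value $\theta^*$. Let $\bar G=\sum_k\rho_kG_k$, so that $h_k\,d\bar G=\rho_k\,dG_k$, and let
$$w_n=h_r/\rho_r=dG_r/d\bar G.$$

The baseline $G_0$, the function $q$ and the target population $G_r$ are fixed. The number $m\ge1$, the sample sizes and the other populations may change with $n$. Write $n_*=\min_kn_k$ and $L=\log\{(m+1)n_*\}$. We use two conditions.

**(C1)** We have $d\ge2$, and $\int qq^\tau dG_0$ is positive definite. All of $\theta_0^*,\dots,\theta_m^*$ lie in a fixed compact subset $\Theta$ of the interior of $\{\vartheta:\int e^{\vartheta^\tau q}dG_0<\infty\}$.

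**(C2)** $n_*\to\infty$ and $L^{2d+2}\min\{m,\,n_r/n_*\}=o(n_*)$.

For a fixed set of populations, (C1) is the usual requirement that $q$ has no redundant component and has a moment generating function in each population. Condition (C2) holds in each of the following cases, provided $n_*\to\infty$:

- $m$ is fixed, or $m\le n_*^{1-\varepsilon}$ for some $\varepsilon>0$, and the sample sizes are otherwise arbitrary;
- $n_r=O(n_*)$ and $\log m=o(n_*^{1/(2d+2)})$.

We do not claim that the power of $L$ in (C2) is optimal.

Let $W$ be the $md\times md$ matrix and $B(x)$ the $md$-vector with blocks
$$W_{kl}=\int(\delta_{kl}h_k-h_kh_l)qq^\tau d\bar G,\qquad B_k(x)=\int_{-\infty}^x(\delta_{kr}h_r-h_rh_k)q\,d\bar G,$$
for $1\le k,l\le m$. Define $Z_n(x)=\sqrt{n_r}\{\hat G_r(x)-G_r(x)\}$ and
$$\sigma_n(x,y)=\int_{-\infty}^{x\wedge y}h_r\,dG_r+\rho_r^{-1}B^\tau(x)W^{-1}B(y)-G_r(x)G_r(y).\tag{2.1}$$

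**Theorem 2.1.** *Assume (C1) and (C2). With probability tending to one, the MELE exists and is unique, and*
$$\max_k|\hat\theta_k-\theta_k^*|=O_p\big((L/n_*)^{1/2}\big).$$
*We have $\sigma_n(x,x)\le G_r(x)\{1-G_r(x)\}$. On any finite set of points where $\sigma_n$ converges to a limit $\sigma$, the values of $Z_n$ are asymptotically jointly normal with mean zero and covariance $\sigma$.*

Formula (2.1) and the variance inequality are those of Chen and Liu (2013), rescaled and evaluated at the current design. The new point is that the normal approximation holds under (C2), where the number of parameters may far exceed every individual sample size.

## 3. Bahadur representation and its exact remainder

Let $s(x)\in\mathbb R^{d-1}$ be the vector of nonconstant components of $q(x)$, standardized to have mean zero and identity covariance under $G_r$. For $\zeta\in\mathbb R^{d-1}$, put
$$c(x)=\int_{-\infty}^xs\,dG_r,\qquad Q(x;\zeta)=\{c^\tau(x)\zeta\}\{s^\tau(x)\zeta\}-\frac{g_r'(x)}{2g_r^2(x)}\{c^\tau(x)\zeta\}^2.$$
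For $0<\alpha<1$, let $\xi=\xi_\alpha$ be the $\alpha$-quantile of $G_r$, and let $R_n=R_n(\alpha)$ be as in (1.2). The density $g_r$ need exist only near the quantiles considered. Write
$$a_n=n^{-1/2}n_r^{-1/4}.$$

**Theorem 3.1.** *Assume (C1) and (C2). Suppose that $g_r$ is positive and differentiable at $\xi$ and that $q$ is continuous at $\xi$. Then*
$$R_n=O_p(a_n+n_r^{-1}).\tag{3.1}$$
*Suppose also that $w_n(\xi)\to w$, and let $N$ be standard normal.*

(i) *If $n/n_r^{3/2}\to0$ and $\sigma_n(\xi,\xi)\to\sigma^2$, then*
$$n^{1/2}n_r^{1/4}\,g_r(\xi)R_n\ \xrightarrow{d}\ (w|Z|)^{1/2}N,$$
*where $Z$ is normal with mean zero and variance $\sigma^2$, and is independent of $N$.*

(ii) *If $n/n_r^{3/2}\to\gamma\in(0,\infty]$, then*
$$n_r\,g_r(\xi)R_n\ \xrightarrow{d}\ Q(\xi;\zeta)+\{w|c^\tau(\xi)\zeta|/\gamma\}^{1/2}N,$$
*where $\zeta$ is standard normal in $\mathbb R^{d-1}$ and is independent of $N$.*

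Every sequence of designs has a subsequence to which (i) or (ii) applies, and $w$ is always positive. By (4.1) below, $\sigma^2>0$ if $\liminf\rho_r>0$ or $c(\xi)\ne0$. The latter holds whenever a component of $q$ is strictly monotone, as $x$ and $\log x$ are. When $c(\xi)\neq0$, the limits have no atom at zero, except when $\gamma=\infty$ and $2g_r^2(\xi)s(\xi)=g_r'(\xi)c(\xi)$. Apart from such degenerate cases, (3.1) is therefore the exact order.

For example, with $m+1$ samples of equal size the order is $m^{-1/2}n_r^{-3/4}+n_r^{-1}$. It improves as samples are added, until $m\asymp n_r^{1/2}$. Beyond that point, the curvature of the fitted distribution matters more than its discreteness.

In the setting of Chen and Liu, less smoothness suffices.

**Theorem 3.2.** *Assume (C1), with $m$ and $\theta^*$ fixed and all $\rho_k$ bounded away from zero. Suppose that $g_r$ is positive and continuous at $\xi$, and put $\Delta(t)=G_r(\xi+t)-\alpha-g_r(\xi)t$. Then*
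$$g_r(\xi)R_n=-\Delta(\hat\xi-\xi)+O_p(n^{-3/4}).\tag{3.2}$$
*Hence $R_n=O_p(n^{-3/4})$ if $g_r(\xi+t)-g_r(\xi)=O(|t|^{1/2})$. The exponent $1/2$ cannot be lowered. If $g_r(\xi+t)=g_r(\xi)(1+|t|^\beta)$ for small $t$, with $0<\beta<1/2$, then $|R_n|$ has exact order $n^{-(1+\beta)/2}$ in probability.*

Theorem 3.1 of Chen and Liu (2013) is stated for a density that is only continuous and positive at $\xi$. The last assertion shows that this is not enough for their rate. A counterexample is $q(x)=(1,x)^\tau$, $r=0$, $\alpha=1/2$ and $g_0(x)\propto1+|x|^\beta$ on $[-1,1]$. Their proof uses $\Delta(t)=O(t^2)$, and (3.2) is what holds under continuity alone.

We next let the quantile level vary. Put
$$A_n=a_n(\log n_r)^{1/2},\qquad \zeta_n=n_r^{-1/2}\sum_{i:k_i=r}s(x_i).$$

**Theorem 3.3.** *Assume (C1) and (C2). Let $0<\alpha_1<\alpha_2<1$ and $K=[\xi_{\alpha_1},\xi_{\alpha_2}]$. Suppose that, on a neighborhood of $K$, $q$ is continuous and $g_r$ is positive and continuously differentiable. Then $R_n^*=\sup_{\alpha_1\le\alpha\le\alpha_2}g_r(\xi_\alpha)|R_n(\alpha)|$ is $O_p(A_n+n_r^{-1})$, and*
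$$R_n^*=\sup_{x\in K}\Big[A_n\{w_n(x)|Z_n(x)|\}^{1/2}+n_r^{-1}|Q(x;\zeta_n)|\Big]+o_p(A_n+n_r^{-1}).\tag{3.3}$$
*Suppose also that $w_n\to w$ pointwise on $K$ and $n/(n_r^{3/2}\log n_r)\to\gamma$.*

(i) *If $\gamma=0$ and $\sigma_n\to\sigma$ pointwise on $K^2$, then*
$$R_n^*/A_n\ \xrightarrow{d}\ \sup_{x\in K}\{w(x)|Z(x)|\}^{1/2},$$
*where $Z$ is a continuous centered Gaussian process with covariance $\sigma$.*

(ii) *If $\gamma\in(0,\infty]$, then, with $\zeta$ standard normal in $\mathbb R^{d-1}$,*
$$n_rR_n^*\ \xrightarrow{d}\ \sup_{x\in K}\Big[\{w(x)|c^\tau(x)\zeta|/\gamma\}^{1/2}+|Q(x;\zeta)|\Big].$$

For fixed $m$ and proportional sizes, $A_n\asymp n^{-3/4}(\log n)^{1/2}$. Thus the bound of Chen and Liu for one level is the exact order of the supremum over an interval of levels.

## 4. Efficiency comparison

On the scale $\sqrt{n_r}$, the sample quantile has asymptotic variance $\alpha(1-\alpha)/g_r^2(\xi)$. If the exponential family containing the populations were known, the maximum likelihood quantile would have asymptotic variance $|c(\xi)|^2/g_r^2(\xi)$; see Zhang and Chen (2023). To locate the EL quantile between these values, let
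$$e_x(t)=\mathbf 1(t\le x)-G_r(x)-c^\tau(x)s(t).$$
This is the residual of the indicator after projection on the components of $q$ in $L^2(G_r)$.

**Theorem 4.1.** *Under (C1), there is a constant $C$, free of $m$, $x$ and the sample sizes, such that*
$$\int h_re_x^2\,dG_r\le\sigma_n(x,x)-|c(x)|^2\le C\int h_re_x^2\,dG_r.\tag{4.1}$$
*Under the conditions for (3.1), $\sqrt{n_r}(\hat\xi-\xi)$ is asymptotically normal with mean zero and the parametric variance $|c(\xi)|^2/g_r^2(\xi)$ if and only if $n_r/n\to0$.*

Zhang and Chen (2023) proved the "if" part for fixed $m$ and one dominant sample. Theorem 4.1 shows that many samples no larger than the target sample serve equally well, although each brings its own unknown parameter.

## Appendix

Constants $C$ do not depend on $n$, $m$, the sample sizes or the population index. Constants $C_M$ may depend on $M$. We write $|\cdot|$ for the Euclidean norm and the associated matrix norm; note that $|q|\ge1$.

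Since $\Theta$ is bounded,
$$dG_k/dG_0,\ \ h,\ \ h_k/\rho_k\ \in[C_M^{-1},C_M]\quad\text{on }\{|q|\le M\}.\tag{A.1}$$
For the same reason, $|\log w_n(x)-\log w_n(y)|\le C|q(x)-q(y)|$. A Laplace transform is continuous on the interior of its domain. Hence (C1) and (A.1) give $\kappa>0$ such that
$$\int e^{\kappa|q|}dG_k\le C,\qquad V_k:=\int qq^\tau dG_k\ \text{ has all eigenvalues in }[C^{-1},C].\tag{A.2}$$

Let $\breve G_k$ be the empirical distribution of sample $k$. Following Chen and Liu (2013), let $\tilde G_k$ put mass $h_k(x_i)/n_k$ at each $x_i$. Both random measures have mean $G_k$, and
$$\operatorname{var}\int f\,d\tilde G_k\le n_k^{-1}\int h_kf^2dG_k.\tag{A.3}$$
We often use the symmetries
$$\rho_kh_l\,dG_k=\rho_lh_k\,dG_l,\qquad \rho_kh_l\,d\tilde G_k=\rho_lh_k\,d\tilde G_l.\tag{A.4}$$

### A.1. Proof of Theorem 2.1

We bound the inverse information in the maximum norm and then use a contraction. This strategy is familiar from the Bradley–Terry and $\beta$-models [Simons and Yao (1999); Chatterjee, Diaconis and Sly (2011)]. Here we must also handle an unbounded $q$ and unequal sample sizes.

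For $u=(u_0,\dots,u_m)\in(\mathbb R^d)^{m+1}$, put
$$\langle u,v\rangle=\sum_k\rho_ku_k^\tau v_k,\qquad\|u\|_2=\langle u,u\rangle^{1/2},\qquad\|u\|_\infty=\max_k|u_k|.$$
Adding one vector to all of $\theta_0,\dots,\theta_m$ changes neither $\ell_n$ nor $h_k$. We may therefore replace the normalization $\theta_0=0$ by $\theta=\theta^*+u$ with $u\in\mathcal U=\{u:\sum_k\rho_ku_k=0\}$. Define
$$\lambda_k(x;u)=\sum_lh_l(x)(u_k-u_l)^\tau q(x),\qquad (Ju)_k=\int\lambda_k(x;u)q(x)\,dG_k(x).$$
Since $\sum_kh_k\lambda_k=0$, the operator $J$ has range in $\mathcal U$. It is self-adjoint, because
$$\langle v,Ju\rangle=\int\sum_kh_k\lambda_k(\cdot;u)\lambda_k(\cdot;v)\,d\bar G.\tag{A.5}$$

**Lemma A.1.** *Under (C1), $J$ is invertible on $\mathcal U$, with $\|J^{-1}\|_2\le C$ and $\|J^{-1}\|_\infty\le C$.*

*Proof.* Choose $M$ so that $\int_{|q|\le M}qq^\tau dG_0$ is positive definite. For $u\in\mathcal U$, (A.5) and (A.1) give
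$$\langle u,Ju\rangle=\tfrac12\sum_{k,l}\int h_kh_l\{(u_k-u_l)^\tau q\}^2d\bar G\ge\frac1{2C}\sum_{k,l}\rho_k\rho_l|u_k-u_l|^2=\frac{\|u\|_2^2}{C}.$$
This proves the first bound. Next,
$$V_ku_k=(Ju)_k+\int qq^\tau\sum_lh_lu_l\,dG_k.\tag{A.6}$$
Split the integral at $|q|=M$. By (A.1) and (A.2),
$$|u_k|\le C\|Ju\|_\infty+C_M\|u\|_2+C\|u\|_\infty\int_{|q|>M}|q|^2dG_k.$$
For a large fixed $M$, the last term is at most $\|u\|_\infty/2$ for every $k$. Since $\|u\|_2\le C\|Ju\|_2\le C\|Ju\|_\infty$, the second bound follows. ∎

Put
$$\nu_n=(L/n_*)^{1/2},\qquad\epsilon_n=L^d\nu_n,\qquad\phi=|q|^3e^{4|q|/L},\qquad z_k=\int q\,d(\breve G_k-\tilde G_k).$$
Then $z\in\mathcal U$. By (C2), $\epsilon_n\to0$ and $L^6=o(n_*)$. For large $n$, $\phi\le Ce^{\kappa|q|/2}$.

**Lemma A.2.** *With probability tending to one, simultaneously for all $k$,*
$$|z_k|\le C\nu_n,\qquad\int\phi\,d\tilde G_k\le C,\qquad\sum_l\sup_x\Big|\int_{-\infty}^xh_lqq^\tau d(\tilde G_k-G_k)\Big|\le C\epsilon_n.$$

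*Proof.* Let $T=4L/\kappa$. By (A.2), $\int_{|q|>T}e^{\kappa|q|/2}dG_k\le Ce^{-2L}$. By Markov's inequality, outside an event of probability $O(e^{-L})$, the same integrals against all the $\tilde G_k$ and $\breve G_k$ are at most $1/n_*$. As $\sum_lh_l=1$, the region $|q|>T$ then contributes $O(1/n_*)$ to each of the three quantities.

Suppose $|f|\le\eta|q|^p\mathbf 1(|q|\le T)$ with $p\le3$. The summands of $\int f\,d\tilde G_k$ are bounded by $\eta T^p/n_k$, and their total variance is at most $C\eta^2/n_k$. By Bernstein's inequality, with probability at least $1-2e^{-3L}$,
$$\Big|\int f\,d(\tilde G_k-G_k)\Big|\le C\eta(\nu_n+L^{p+1}/n_*).\tag{A.7}$$
The same holds for $\breve G_k$. The right side is $O(\eta\nu_n)$ for $p\le2$ and $o(\eta)$ for $p=3$. A union bound proves the first two claims.

For the third, let $\eta_l=\sup\{h_l(x):|q(x)|\le T\}$. Partition $\Theta$ into at most $CT^d$ cells of diameter at most $1/T$. If $\theta_l^*$ and $\theta_j^*$ share a cell and $|q|\le T$, then $|(\theta_l^*-\theta_j^*)^\tau q|\le1$. Hence $\eta_l\le e\rho_l/\sum_j\rho_j$, where $j$ runs over the populations in the cell of $l$. It follows that
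$$\sum_l\eta_l\le CL^d.$$
Let $f$ be the positive or negative part of an entry of $h_lqq^\tau\mathbf 1(|q|\le T)$. The measure $f\,dG_k$ has mass at most $C\eta_l$. By monotonicity, $\sup_x|\int_{-\infty}^xf\,d(\tilde G_k-G_k)|$ exceeds the maximum over $O(n_*)$ nonrandom open or closed half-lines by at most $C\eta_l/n_*$. Apply (A.7) with $p=2$ and $\eta=\eta_l$ on each half-line. Over all $k$ and $l$ there are $O((m+1)^2n_*)=O(e^{2L})$ applications, so all of them hold with probability tending to one. Summing over $l$ gives the claim. ∎

*Existence and expansion of the MELE.* Work on the event of Lemma A.2. With respect to $\langle\cdot,\cdot\rangle$, let $\Psi(u)$ be the gradient of $n^{-1}\ell_n(\theta^*+u)$ and let $\tilde J(u)$ be its negative Hessian. Then $\Psi(0)=z$ and
$$(\tilde J(u)v)_k=n_k^{-1}\sum_i\sum_lh_k(x_i;\theta^*+u)h_l(x_i;\theta^*+u)\,q(x_i)q^\tau(x_i)(v_k-v_l).$$
For every $l$,
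$$|\log\{h_l(x;\theta^*+u)/h_l(x)\}|\le2\|u\|_\infty|q(x)|.\tag{A.8}$$
Thus, for $\|u\|_\infty\le1/L$,
$$\|\tilde J(u)-\tilde J(0)\|_\infty\le8\|u\|_\infty\max_k\int\phi\,d\tilde G_k.$$
Lemma A.2 also gives $\|\tilde J(0)-J\|_\infty\le C\epsilon_n$.

Put $u^\circ=J^{-1}z$. By the two lemmas, there is a constant $C_0$ with $\|u^\circ\|_\infty\le C_0\nu_n/2$. For large $n$, $C_0\nu_n\le1/L$. On the ball $\{u\in\mathcal U:\|u\|_\infty\le C_0\nu_n\}$ we then have
$$\|\tilde J(u)-J\|_2\le\|\tilde J(u)-J\|_\infty\le C\epsilon_n.$$
The first inequality holds because the $2$-norm of a self-adjoint operator is its spectral radius.

The map $u\mapsto u+J^{-1}\Psi(u)$ sends $0$ to $u^\circ$ and has derivative $J^{-1}\{J-\tilde J(u)\}$. It is therefore $C\epsilon_n$-Lipschitz on the ball in both norms, and it maps the ball into itself. Its fixed point $\hat u$ satisfies $\Psi(\hat u)=0$, and $\tilde J(\hat u)$ is positive definite on $\mathcal U$. By concavity, $\hat u$ is the unique maximizer. Since $\hat\theta_k-\theta_k^*=\hat u_k-\hat u_0$, the first assertion of the theorem follows. Moreover,
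$$\|\hat u-u^\circ\|_p\le C\epsilon_n\|u^\circ\|_p,\qquad p=2,\infty.$$

Write $[u]=\min\{\|u\|_\infty,\rho_r^{-1/2}\|u\|_2\}$ and $\mu_n=\min\{\nu_n,(m/n_r)^{1/2}\}$. By (A.3), $\mathsf E\|z\|_2^2\le C\sum_k\rho_k/n_k\le Cm/n$. Hence
$$[\hat u]=O_p(\mu_n),\qquad[\hat u-u^\circ]=O_p(\epsilon_n\mu_n),\qquad\mu_n^2\le\epsilon_n\mu_n=o(n_r^{-1/2}).\tag{A.9}$$
The last relation follows from (C2), because $n_r\epsilon_n^2\mu_n^2\le L^{2d+2}\min\{m,n_r/n_*\}/n_*$.

*Expansion of $\hat G_r$.* Fix $x$, and let $y_l=\hat u_l^\tau q(x)$, $p_l(t)=h_l(x;\theta^*+t\hat u)$ and $\bar y=\sum_lp_ly_l$. Then
$$p_r''=p_r\Big\{(y_r-\bar y)^2-\sum_lp_l(y_l-\bar y)^2\Big\},\qquad|p_r''|\le2p_r\Big(y_r^2+\sum_lp_ly_l^2\Big).$$
Put $H_n(x)=h_r(x;\hat\theta)/h_r(x)-1$. Taylor's formula and (A.8) give
$$|H_n(x)-\lambda_r(x;\hat u)|\le\phi(x)\sum_lh_l(x)(|\hat u_r|^2+|\hat u_l|^2).\tag{A.10}$$

Suppose that numbers $\pi_l\ge0$ satisfy $\sum_l\pi_l\le A$ and $\pi_l\le A\rho_l/\rho_r$. Then
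$$\sum_l\pi_l(|u_r|^j+|u_l|^j)\le2A[u]^j,\qquad j=1,2.\tag{A.11}$$
For $j=2$ this is immediate, and $j=1$ follows by the Cauchy–Schwarz inequality. By (A.4) and Lemma A.2, we may take for $\pi_l$
$$\int h_l\phi\,d\tilde G_r,\qquad\sup_x\Big|\int_{-\infty}^xh_lq\,d(\tilde G_r-G_r)\Big|,\qquad\int h_l|q|\,dG_r,$$
with $A=C$, $C\epsilon_n$ and $C$, respectively.

In the identity $\hat G_r(x)-\tilde G_r(x)=\int_{-\infty}^xH_n\,d\tilde G_r$, replace $H_n$ by $\lambda_r(\cdot;\hat u)$, then $\tilde G_r$ by $G_r$, and then $\hat u$ by $u^\circ$. The three choices of $\pi_l$ bound the errors by $C[\hat u]^2$, $C\epsilon_n[\hat u]$ and $C[\hat u-u^\circ]$. Define $\Lambda_n=\sqrt{n_r}\lambda_r(\cdot;u^\circ)$ and, for $f\in L^2(G_r)$,
$$S_n(f)=\sqrt{n_r}\int f\,d(\tilde G_r-G_r)+\int f\Lambda_n\,dG_r.$$
With $\mathbf 1_x=\mathbf 1(\cdot\le x)$, (A.9) now gives
$$\sup_x|Z_n(x)-S_n(\mathbf 1_x)|=o_p(1).\tag{A.12}$$
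When $|q(x)|\le M$, (A.1) also allows $\pi_l=h_l(x)$ with $A=C_M$. Hence
$$\sup_{x:|q(x)|\le M}|\sqrt{n_r}H_n(x)-\Lambda_n(x)|=o_p(1).\tag{A.13}$$

*Variance.* Define $b_f\in\mathcal U$ by $b_{f,k}=\rho_k^{-1}\int(\delta_{kr}-h_k)fq\,dG_r$, and put $v_f=J^{-1}b_f$. Direct calculation gives
$$\langle b_f,u\rangle=\int f\lambda_r(\cdot;u)\,dG_r,\qquad\langle v,z\rangle=n^{-1}\sum_i\lambda_{k_i}(x_i;v).\tag{A.14}$$
Therefore $S_n(f)=\sum_i(Y_i-\mathsf EY_i)$, where
$$Y_i=\sqrt{n_r}\,n^{-1}\psi_{k_i}(x_i),\qquad\psi_k=w_nf+\lambda_k(\cdot;v_f).$$
The first coordinate of $(Jv_f)_k=b_{f,k}$, together with (A.4), shows that $\int\psi_k\,dG_k=\delta_{kr}\rho_r^{-1}\int f\,dG_r$. Also,
$$\sum_kh_k\psi_k^2=w_n^2f^2+\sum_kh_k\lambda_k^2(\cdot;v_f).$$
By (A.5),
$$\operatorname{var}S_n(f)=\int h_rf^2dG_r+\rho_r\langle b_f,v_f\rangle-\Big(\int f\,dG_r\Big)^2.\tag{A.15}$$
In the coordinates $u_k-u_0$, the form $\langle u,Ju\rangle$ has matrix $W$, and $\langle b_{\mathbf 1_x},u\rangle$ has coefficient vector $B(x)/\rho_r$. Polarizing (A.15) thus gives the covariance (2.1).

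From $\sum_kh_k\lambda_k=0$ and the Cauchy–Schwarz inequality, $\sum_kh_k\lambda_k^2\ge h_r\lambda_r^2/(1-h_r)$. By (A.5) and (A.14), it follows that $\rho_r\langle b_f,u\rangle^2\le\langle u,Ju\rangle\int(1-h_r)f^2dG_r$. Taking $u=v_f$ gives
$$\rho_r\langle b_f,v_f\rangle\le\int(1-h_r)f^2dG_r.\tag{A.16}$$
With (A.15), this proves the variance inequality.

*Normality.* Let $|f|\le1$. By (A.16) and Lemma A.1, $\|v_f\|_2^2\le C/\rho_r$, so $\|v_f\|_\infty\le Cn/(n_rn_*)^{1/2}$. Since $\sum_kh_k\lambda_k^2(\cdot;v)\le\sum_kh_k|v_k|^2|q|^2$, we obtain, for every function $\varphi\ge0$,
$$|Y_i|\le Cn_*^{-1/2}|q(x_i)|,\qquad\sum_i\mathsf E\{Y_i^2\varphi(x_i)\}\le C\max_k\int|q|^2\varphi\,dG_k.\tag{A.17}$$
With $\varphi=|q|$, this gives $\sum_i\mathsf E|Y_i|^3=O(n_*^{-1/2})$. Lyapunov's theorem, the Cramér–Wold device and (A.12) complete the proof. ∎

### A.2. Proof of Theorem 3.1

As in the one-sample theory [Kiefer (1967); Knight (1998)], part of the remainder is a local empirical process evaluated at a random point. Here a second part comes from the fitted weights and the curvature of $G_r$. We first study the weights.

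**Lemma A.3.** (a) *The inequalities (4.1) hold.*

(b) *For each $M$, $\sup_{|q(x)|\le M}|\Lambda_n(x)|=O_p(1)$.*

(c) *If $\rho_r\to0$, then $\sup_{|q(x)|\le M}|\Lambda_n(x)-s^\tau(x)\zeta_n|=o_p(1)$, and $Z_n(x)=c^\tau(x)\zeta_n+o_p(1)$ for each $x$.*

*Proof.* For $f\in L^2(G_r)$, let $b'_{f,k}=\rho_k^{-1}\int h_kfq\,dG_r=\int w_nfq\,dG_k$. By the Cauchy–Schwarz inequality,
$$\rho_r\|b_f'\|_2^2\le C\rho_r\int w_n^2f^2d\bar G=C\int h_rf^2dG_r.\tag{A.18}$$
If $\rho_r\to0$, the right side tends to zero by (A.1) and dominated convergence.

(a) Let $f=a^\tau q$, and let $u$ have $u_r=a/\rho_r$ and all other blocks zero. Then $\lambda_k(\cdot;u)=(\delta_{kr}-h_r)f/\rho_r$, and $Ju=b_f$ by (A.4). So $v_f$ differs from $u$ by a common shift, $\psi_k=\delta_{kr}f/\rho_r$, and $S_n(f)=\sqrt{n_r}\int f\,d(\breve G_r-G_r)$. In particular,
$$S_n(\mathbf 1_x)=c^\tau(x)\zeta_n+S_n(e_x).\tag{A.19}$$
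By (A.14) and (A.15), the covariance of $S_n(f)$ and $S_n(e_x)$ is
$$\int h_rfe_x\,dG_r+\int(1-h_r)fe_x\,dG_r=0.$$
Hence
$$\sigma_n(x,x)-|c(x)|^2=\operatorname{var}S_n(e_x)=\int h_re_x^2\,dG_r+\rho_r\langle b_{e_x},J^{-1}b_{e_x}\rangle.$$
Since $e_x$ is orthogonal to $q$, we have $b_{e_x}=-b'_{e_x}$. Lemma A.1 and (A.18) give (4.1). Only (C1) was used.

(b) Let $b\in(\mathbb R^d)^{m+1}$ be nonrandom, and let $v$ be $J^{-1}$ applied to its projection on $\mathcal U$. By (A.14) and (A.5),
$$\mathsf E\langle b,u^\circ\rangle^2=\operatorname{var}\langle v,z\rangle\le n^{-1}\langle v,Jv\rangle\le C\|b\|_2^2/n.\tag{A.20}$$
In particular, $u_r^\circ=O_p(n_r^{-1/2})$. Expanding the exponentials over multi-indices $j\in\mathbb N_0^d$ gives
$$\sum_lh_l(x)u_l^\circ=\frac1{h(x)}\sum_j\frac{q(x)^j}{j!}\sum_l\rho_l(\theta_l^*)^ju_l^\circ.$$
By (A.20), the inner sum has expected norm at most $C^{1+j_1+\dots+j_d}n^{-1/2}$. Summing the series and using (A.1), we find that the supremum of the left side over $|q(x)|\le M$ is $O_p(n^{-1/2})$. Thus, uniformly on that set,
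$$\Lambda_n(x)=\sqrt{n_r}\,q^\tau(x)u_r^\circ+O_p(\rho_r^{1/2}).\tag{A.21}$$
This proves (b).

(c) Apply (A.6) with $u=u^\circ$ and $k=r$. Each coordinate of the integral is $\langle b_f',u^\circ\rangle$ with $f$ a component of $q$. It is $o_p(n_r^{-1/2})$ by (A.18) and (A.20). By (A.3), $\int q\,d(\tilde G_r-G_r)=o_p(n_r^{-1/2})$ as well. Therefore
$$u_r^\circ=V_r^{-1}\int q\,d(\breve G_r-G_r)+o_p(n_r^{-1/2}).$$
Since $q^\tau(x)V_r^{-1}q(y)=1+s^\tau(x)s(y)$, the first claim follows from (A.21). The second follows from (A.12), (A.19) and $\operatorname{var}S_n(e_x)\to0$. ∎

Write $D_n=\tilde G_r-G_r$ and $U_n(x,t)=D_n(x+tn_r^{-1/2})-D_n(x)$.

**Lemma A.4.** *Suppose that $g_r$ and $w_n$ are bounded on an interval, uniformly in $n$. For every subinterval $I$, of length $|I|$,*
$$\mathsf E\sup_{x,y\in I}|D_n(x)-D_n(y)|^4\le C\{(|I|/n)^2+|I|/n^3\}.$$

*Proof.* Let $X_i=n^{-1}w_n(x_i)\mathbf 1(x_i\in I)$. Then $\sum_i\mathsf EX_i^2=n^{-1}\int_Iw_n\,dG_r\le C|I|/n$ and $\sum_i\mathsf EX_i^4\le C|I|/n^3$. Symmetrize with independent random signs. Given the data, the signed sums taken in increasing order of the $x_i$ form a martingale. By the inequalities of Doob and Khintchine, the expectation is at most
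$$C\,\mathsf E\Big(\sum_iX_i^2\Big)^2\le C\Big\{\Big(\sum_i\mathsf EX_i^2\Big)^2+\sum_i\mathsf EX_i^4\Big\}.\qquad∎$$

*Proof of Theorem 3.1.* Write $g=g_r(\xi)$ and $t_n=\sqrt{n_r}(\hat\xi-\xi)$. By (A.12), the bound $\sigma_n(x,x)\le1/4$ and Chebyshev's inequality at $\xi\pm Mn_r^{-1/2}$, we have $\limsup P(|t_n|>M)\le C/M^2$. So $t_n=O_p(1)$. This step uses only that $g_r$ is positive and continuous at $\xi$.

With $\Delta$ as in Theorem 3.2 and the integral oriented in the usual way, we have the identity
$$gR_n=\{\hat G_r(\hat\xi)-\alpha\}-\Delta(\hat\xi-\xi)-U_n(\xi,t_n)-\int_\xi^{\hat\xi}H_n\,d\tilde G_r.\tag{A.22}$$
Near $\xi$, the functions $q$ and $w_n$ are bounded, and almost surely there are no ties. We take the four terms in turn.

1. The first is at most one jump of $\hat G_r$, namely $n^{-1}w_n(\hat\xi)\{1+H_n(\hat\xi)\}$. It is $O_p(n^{-1})=o_p(a_n)$.
2. Differentiability gives $\Delta(\hat\xi-\xi)=n_r^{-1}\{g_r'(\xi)t_n^2/2+o_p(1)\}$.
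3. By Lemma A.4, $\sup_{|t|\le M}|U_n(\xi,t)|=O_p(a_n)$ for every $M$.
4. By item 3, $\tilde G_r(\hat\xi)-\tilde G_r(\xi)=n_r^{-1/2}\{gt_n+o_p(1)\}$. By (A.13) and Lemma A.3, the integral is $O_p(n_r^{-1})$. If $\rho_r\to0$, it equals $n_r^{-1}\{gt_ns^\tau(\xi)\zeta_n+o_p(1)\}$.

This proves (3.1), and hence $gt_n=-Z_n(\xi)+o_p(1)$. We claim that
$$gR_n=-U_n(\xi,t_n)+n_r^{-1}Q(\xi;\zeta_n)+o_p(a_n+n_r^{-1}).\tag{A.23}$$
If $\rho_r\to0$, this follows from the four items and Lemma A.3(c). If $\rho_r$ is bounded away from zero, it holds because $n_r^{-1}=o(a_n)$. The general case follows by passing to subsequences.

It remains to find the limit of $U_n(\xi,t_n)/a_n$. Fix $t$, and let $I_n$ be the interval between $\xi$ and $\xi+tn_r^{-1/2}$. Up to sign, $U_n(\xi,t)/a_n$ is the centered sum of the variables
$$X_i=(na_n)^{-1}w_n(x_i)\mathbf 1(x_i\in I_n).$$
They are bounded by $Cn_r^{-1/4}$, and
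$$\sum_i\mathsf EX_i^2=\sqrt{n_r}\int_{I_n}w_n\,dG_r\to wg|t|,\qquad\sum_i(\mathsf EX_i)^2\le\max_kG_k(I_n)\sum_i\mathsf EX_i^2\to0.\tag{A.24}$$
The same calculation on intersections of such intervals shows that the covariances converge to those of $(wg)^{1/2}\mathbb B$, where $\mathbb B$ is a two-sided Brownian motion.

Let $Y_i$ be the summands of $S_n(\mathbf 1_\xi)$ or of a coordinate of $\zeta_n$. In both cases (A.17) holds. By the Cauchy–Schwarz inequality,
$$\Big|\sum_i\operatorname{cov}(X_i,Y_i)\Big|\le C\Big\{\sum_i\mathsf EY_i^2\mathbf 1(x_i\in I_n)\Big\}^{1/2}+C\Big\{\sum_i(\mathsf EX_i)^2\Big\}^{1/2}\to0.$$
Lyapunov's theorem gives joint convergence of the finite-dimensional distributions, with $\mathbb B$ independent of the limit of $Z_n(\xi)$ in case (i) and of $\zeta_n$ in case (ii).

By Lemma A.4, the oscillation of $U_n(\xi,\cdot)/a_n$ on an interval of length $\eta$ has fourth moment at most $C(\eta^2+\eta n_r^{1/2}/n)$. Summing over $O(1/\eta)$ intervals proves asymptotic equicontinuity on compact sets. Consequently $U_n(\xi,t_n)/a_n$ converges to $(wg)^{1/2}\mathbb B(-Z/g)$, where $Z$ is the limit of $Z_n(\xi)$. Conditionally on $Z$, this is centered normal with variance $w|Z|$.

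In case (i), $n_r^{-1}=o(a_n)$. In case (ii), $\rho_r\to0$, the convergence is joint with $\zeta_n\to\zeta$, we have $Z=c^\tau(\xi)\zeta$, and $n_ra_n\to\gamma^{-1/2}$. Both conclusions follow from (A.23). ∎

### A.3. Proof of Theorem 3.2

Condition (C2) holds, $t_n=O_p(1)$ as before, and (A.22) is still valid. Its first term is at most $1/n_r$. Since $w_n\le1/\rho_r$, Lemma A.4 shows that its third term is $O_p(n^{-3/4})$.

Here $\|\hat u\|_\infty\le C\|\hat u\|_2=O_p(n^{-1/2})$, and $|H_n|\le2\|\hat u\|_\infty\phi$ by (A.8). By the Cauchy–Schwarz inequality and (A.2),
$$\mathsf E\int_{|x-\xi|\le Mn_r^{-1/2}}\phi\,d\tilde G_r\le C_Mn^{-1/4}.$$
So the fourth term is $O_p(n^{-3/4})$ too. This proves (3.2). The Hölder condition gives $\Delta(t)=O(|t|^{3/2})$, and the second assertion follows.

Since $\Delta(t)=o(t)$, (3.2) gives $gt_n=-Z_n(\xi)+o_p(1)$. We have $|c(\xi)|^2+\int e_\xi^2\,dG_r=\alpha(1-\alpha)>0$. By (4.1) and (A.1), $\sigma_n(\xi,\xi)$ is therefore bounded away from zero. Thus every subsequential limit of $t_n$ is a nondegenerate normal law. For the density in the last assertion, $|\Delta(t)|=g|t|^{1+\beta}/(1+\beta)$ for small $t$. As $(1+\beta)/2<3/4$, this term dominates in (3.2). ∎

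### A.4. Proof of Theorem 3.3

We compare the supremum of the remainder with the square root of the global process, as Deheuvels and Mason (1990) and Einmahl (1996) do for one sample. The tool is a weighted multisample version of the oscillation estimates of Stute (1982).

Let $K'$ be a compact interval that contains $K$ in its interior and on which the smoothness assumptions hold. On $K'$ the functions $w_n$ are equicontinuous and bounded away from zero and infinity. Passing to subsequences, we may assume that $w_n\to w$ uniformly on $K'$ and that $\rho_r$ converges. Put $\omega=wg_r$.

**Lemma A.5.** *There is a constant $C$ such that, for fixed $\eta>0$, $\varepsilon>0$, $t\ne0$ and a fixed nondegenerate compact interval $I\subset K$, the following hold with probability tending to one.*

(a) *$|D_n(x)-D_n(y)|\le C\eta^{1/2}A_n+Cn_r^{-2}$ for all $x,y\in K'$ with $|x-y|\le\eta n_r^{-1/2}$.*

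(b) *$\sup_{x\in I}|U_n(x,t)|\le\{(|t|\max_I\omega)^{1/2}+\varepsilon\}A_n+Cn_r^{-2}$.*

(c) *For each sign, $\sup_{x\in I}\pm U_n(x,t)\ge\{(|t|\min_I\omega)^{1/2}-\varepsilon\}A_n$.*

*Proof.* An increment of $D_n$ within $K'$ is a sum of independent centered terms bounded by $C/n$. As in (A.24),
$$\operatorname{var}U_n(x,t)=\{\omega(x)|t|+o(1)\}a_n^2,$$
uniformly in $x$ and bounded $t$. Also, $A_n/(na_n^2)\le n_r^{-1/4}(\log n_r)^{1/2}\to0$. So, for fixed $v,y>0$, Bernstein's inequality shows that an increment $U$ with variance at most $\{v+o(1)\}a_n^2$ satisfies
$$P(|U|>yA_n)\le2n_r^{-y^2/(2v)+o(1)}.\tag{A.25}$$

(a) Take a grid of mesh $n_r^{-2}$ in $K'$, including its endpoints. Apply (A.25), with $v=2\eta\max_{K'}\omega$ and $y^2=10v$, to the $O(n_r^4)$ pairs of grid points at distance at most $2\eta n_r^{-1/2}$. Between neighboring grid points $x_-\le x\le x_+$, monotonicity gives
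$$D_n(x_-)-Cn_r^{-2}\le D_n(x)\le D_n(x_+)+Cn_r^{-2}.$$
This proves (a).

(b) Take a grid of mesh $\eta n_r^{-1/2}$. Rounding both endpoints of the increments $U_n(x,t)$, $x\in I$, to the grid gives $O(n_r^{1/2})$ distinct increments. By (A.25), with probability tending to one they are all at most $yA_n$ in absolute value, provided $y^2>(|t|+2\eta)\max_I\omega$. Part (a) bounds the rounding error. Now take $\eta$ small.

(c) Choose disjoint half-open subintervals $I_j$ of $I$, each of length $|t|n_r^{-1/2}$, whose number is of order $n_r^{1/2}$. Let $U^{(j)}$ be the increment of $D_n$ over $I_j$.

For each $i$, the vector $(w_n(x_i)\mathbf 1(x_i\in I_j))_j$ is nonnegative and has at most one nonzero coordinate. It is therefore negatively associated. Indeed, two nondecreasing functions of disjoint sets of coordinates, normalized to vanish at the origin, are nonnegative and have product zero. Negative association is preserved by independent unions and by nondecreasing functions of disjoint sets of coordinates, and it implies both orthant inequalities [Joag-Dev and Proschan (1983)]. Hence, for each sign,
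$$P\Big(\max_j\pm U^{(j)}\le yA_n\Big)\le\prod_j\{1-P(\pm U^{(j)}>yA_n)\}.$$

We use Kolmogorov's lower exponential bound [Stout (1974), Theorem 5.2.2]. If $S$ has variance one and is a sum of independent centered terms bounded by $b$, then $P(S>x)\ge\exp[-\{1+o(1)\}x^2/2]$ as $x\to\infty$ and $bx\to0$. Here $b=O(n_r^{-1/4})$ and $x\asymp(\log n_r)^{1/2}$. Thus, uniformly in $j$,
$$P(\pm U^{(j)}>yA_n)\ge n_r^{-y^2/(2|t|\min_I\omega)+o(1)}.$$
If $0<y^2<|t|\min_I\omega$, the limiting exponent exceeds $-1/2$, and the product tends to zero. This proves (c). ∎

*Proof of Theorem 3.3.* By Lemma A.4, the oscillation of $\sqrt{n_r}D_n$ on a subinterval of $K'$ of length $\eta$ has fourth moment at most $C(\eta^2+\eta/n)$. So $\sqrt{n_r}D_n$ is asymptotically equicontinuous on $K'$. By (A.12) and Lemma A.3(b), so is $Z_n$. Since $Z_n(x)=O_p(1)$ at each point, $\sup_{K'}|Z_n|=O_p(1)$. If $\rho_r\to0$, equicontinuity also makes the approximation of $Z_n$ in Lemma A.3(c) uniform on $K'$.

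Index the levels by $x=\xi_\alpha\in K$, and put $t_n(x)=\sqrt{n_r}(\hat\xi_\alpha-x)$. As $g_r$ is bounded below on $K'$, we have $\sup_K|t_n|=O_p(1)$. Equicontinuity gives $\sup_K|U_n(x,t_n(x))|=o_p(n_r^{-1/2})$. Items 1, 2 and 4 after (A.22) now hold uniformly on $K$, because $g_r'$ and $q$ are uniformly continuous on $K'$. Hence, uniformly on $K$,
$$g_r(x)t_n(x)=-Z_n(x)+o_p(1),\tag{A.26}$$
$$g_r(x)R_n(\alpha)=-U_n(x,t_n(x))+n_r^{-1}Q(x;\zeta_n)+o_p(a_n+n_r^{-1}).\tag{A.27}$$

Fix $\eta\in(0,1)$. Choose $M$ and a finite partition of $K$ into intervals $I$ on which $\omega$ oscillates by at most $\eta/M$. By (A.26), we can arrange that, with probability at least $1-\eta$ for large $n$, we have $\sup_K|t_n|\le M$ and both $t_n$ and $Q(\cdot;\zeta_n)$ oscillate by at most $\eta$ on every $I$.

Apply Lemma A.5(b) and (c), with $\varepsilon=\eta^{1/2}$, to all these intervals and all nonzero multiples $t$ of $\eta$ with $|t|\le M+\eta$. There are finitely many such pairs. On each $I$, the function $t_n$ stays within $2\eta$ of one of these values of $t$. By Lemma A.5(a), replacing $t_n(x)$ by $t$ changes $U_n$ by at most $C\eta^{1/2}A_n+Cn_r^{-2}$. It follows that, for each sign and every $y\in I$,
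$$\Big|\sup_{x\in I}\pm U_n(x,t_n(x))-A_n\{\omega(y)|t_n(y)|\}^{1/2}\Big|\le C\eta^{1/2}A_n+Cn_r^{-2},$$
where $C$ does not depend on $\eta$ or $M$.

Both signs occur and $Q$ is nearly constant on $I$, so the two magnitudes add. That is,
$$\sup_I|{-U_n}(x,t_n(x))+n_r^{-1}Q(x;\zeta_n)|\quad\text{and}\quad\sup_I\big[A_n\{\omega(x)|t_n(x)|\}^{1/2}+n_r^{-1}|Q(x;\zeta_n)|\big]$$
differ by at most $C\eta^{1/2}(A_n+n_r^{-1})$ for large $n$. By (A.26), $\omega|t_n|=w_n|Z_n|+o_p(1)$ uniformly on $K$. Take the maximum over $I$, use (A.27), and let $\eta\to0$. This proves (3.3) and the bound on $R_n^*$.

In case (i), $n_r^{-1}=o(A_n)$, and $Z_n$ converges weakly to $Z$ in $\ell^\infty(K)$ by Theorem 2.1 and equicontinuity. In case (ii), $n_rA_n\to\gamma^{-1/2}$ and $\rho_r\to0$, so $Z_n=c^\tau\zeta_n+o_p(1)$ uniformly on $K$. The continuous mapping theorem gives both limits. ∎

### A.5. Proof of Theorem 4.1

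The inequalities (4.1) were proved in Lemma A.3(a). By Theorem 3.1,
$$\sqrt{n_r}(\hat\xi-\xi)=-Z_n(\xi)/g_r(\xi)+o_p(1).$$
By Theorem 2.1, applied along subsequences, this has the parametric limit if and only if $\sigma_n(\xi,\xi)\to|c(\xi)|^2$. By (4.1), that is equivalent to $\int h_re_\xi^2\,dG_r\to0$. The latter holds when $\rho_r\to0$, by (A.1) and dominated convergence.

Conversely, $e_\xi$ has a jump at $\xi$, since $q$ is continuous there, and $G_r$ charges every one-sided neighborhood of $\xi$. Hence $\int_{|q|\le M}e_\xi^2\,dG_r>0$ for some $M$. By (A.1), $\int h_re_\xi^2\,dG_r\ge\rho_r/C$. So the parametric limit forces $\rho_r\to0$. ∎
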